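\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\title[Gonality of complete intersection curves]{Gonal maps of complete intersection curves in every characteristic}
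\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C\subset\PP^n$ be a smooth complete intersection curve of type $(d_1,\dots,d_{n-1})$, where $2\le d_1\le\dots\le d_{n-1}$, over an algebraically closed field of any characteristic. We prove that if $d_2\ge4$, then every map $C\to\PP^1$ of least degree is a linear projection. We give counterexamples for each of the three remaining pairs $(d_1,d_2)$, so Max Noether's theorem on plane curves does not extend to all complete intersections.

The proof extends a Frobenius power of the map to a generic surface through $C$, glues these extensions to a function on $\PP^n$, a quadric or a cubic, and then removes the Frobenius power.

The same method shows that Lazarsfeld's bound $\gon C\ge(d_1-1)d_2\cdots d_{n-1}$ holds in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge0$, and let $C\subset\PP^n_k$ be a smooth curve which is the complete intersection of hypersurfaces of degrees
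$$2\le d_1\le\dots\le d_{n-1}.$$
We call $(d_1,\dots,d_{n-1})$ the \emph{type} of $C$ and write $D=d_1\cdots d_{n-1}$ for its degree. The \emph{gonality} $\gon C$ is the minimum of the degrees of the non-constant functions $f\in k(C)$, and a function attaining it is a \emph{gonal map}.

The most obvious functions on $C$ are the \emph{projections}, that is, the quotients $\lambda_0/\lambda_1$ of two independent linear forms. If $\Lambda$ is the linear space $\lambda_0=\lambda_1=0$, then this function has degree $D-\len(C\cap\Lambda)$.

For $n=2$, Max Noether's theorem says that $\gon C=d_1-1$ and that the gonal maps are projections. A proof valid in every characteristic was given by Hartshorne \cite{Har}. For $n=3$ and $k=\C$, Basili \cite{Bas} proved that the gonal maps are again projections. Other classes of space curves were treated by Ellia and Franco \cite{EF} and by Hartshorne and Schlesinger \cite{HS}.

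For arbitrary $n$ and $k=\C$, Lazarsfeld \cite[Exercise 4.12]{Laz} proved that
\begin{equation}\label{eq:laz}
\gon C\ge(d_1-1)d_2\cdots d_{n-1}.
\end{equation}
Hotchkiss, Lau and Ullery \cite{HLU} then showed, also over $\C$, that if $4\le d_1<d_2$, then every non-constant function of degree less than $D$ is a projection. Their hypothesis excludes curves with $d_1=d_2$, as well as all curves on a quadric or a cubic. Both arguments rest on Bogomolov's instability theorem, which is false in positive characteristic, and \cite{HLU} also uses a Noether--Lefschetz theorem. This leaves the following questions.

\begin{question}\label{q}\,
\begin{itemize}
\item[A)] Does \eqref{eq:laz} hold in positive characteristic?
\item[B)] Is the gonality of a smooth complete intersection curve always computed by a projection?
\end{itemize}
\end{question}

The answer to A) is positive.

\begin{theorem}\label{t1}
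In every characteristic, a smooth complete intersection curve of type $(d_1,\dots,d_{n-1})$ has gonality at least $(d_1-1)d_2\cdots d_{n-1}$.
\end{theorem}

The answer to B) depends on the second smallest degree.

\begin{theorem}\label{t2}
Let $n\ge3$ and let $C\subset\PP^n_k$ be a smooth complete intersection curve of type $(d_1,\dots,d_{n-1})$.
\begin{enumerate}
\item If $d_2\ge4$, then every gonal map of $C$ is a projection. In particular
$$\gon C=D-\max_\Lambda\len(C\cap\Lambda),$$
where $\Lambda$ runs over the linear spaces of codimension $2$.
\item If $d_1\ge4$, then every non-constant function on $C$ of degree less than $2(d_1-2)d_2\cdots d_{n-1}$ is a projection.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t3}
In every characteristic and for every $m\ge10$, there is a smooth complete intersection curve of type $(3,3,m)$ in $\PP^4$ none of whose gonal maps is a projection. There are also such curves in $\PP^{10}$ with $(d_1,d_2)=(2,3)$ and with $(d_1,d_2)=(2,2)$.
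\end{theorem}

Thus Noether's theorem holds for all smooth complete intersection curves with given $(d_1,d_2)$ if and only if $d_2\ge4$. We do not decide it for each individual type with $d_2\le3$. Theorem \ref{t2} also tells us when \eqref{eq:laz} is an equality.

\begin{corollary}\label{cor}
Suppose that $n\ge3$ and $d_2\ge4$. Then $\gon C=(d_1-1)d_2\cdots d_{n-1}$ if and only if some hypersurface of degree $d_1$ contains both $C$ and a linear space of codimension $2$ in $\PP^n$.
\end{corollary}

Theorems \ref{t1} and \ref{t2} are proved in two stages. In Section \ref{sec:ext} we extend a function $f$ of low degree from $C$ to a variety $V$, which is $\PP^n$, a quadric or a cubic. As in \cite{Laz,HLU}, we start from Reider's method \cite{Rei} on a surface through $C$; for related extension theorems over $\C$ see Serrano \cite{Ser} and Paoletti \cite{Pao}. In characteristic $p$ a theorem of Shepherd-Barron only extends some power $f^{p^i}$ to the surface. We glue these extensions by comparing them on common hyperplane sections, in the spirit of Mehta and Ramanathan \cite{MR}. This requires no knowledge of the Picard group of the surface. The negativity of the conormal bundle of $C$ then forces the glued function to be a $p^i$-th power.

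In Section \ref{sec:low} we determine which functions on a quadric or a cubic can restrict to a gonal map. The counterexamples are constructed in Section \ref{sec:ex}.

\section{Background and notation}

Throughout, $q$ denotes a power of $p$, with the convention that $q=1$ if $p=0$. Let $F_1,\dots,F_{n-1}$ be equations of $C$, with $\deg F_i=d_i$. They generate the homogeneous ideal of $C$. The curve $C$ is connected, projectively normal and not contained in a hyperplane, and $\omega_C=\OO_C(\sum d_i-n-1)$. Projecting from a linear space that meets $C$ shows that $\gon C<D$.

We work inside a variety $V$ of degree $\nu$, which is either $\PP^n$ (so $\nu=1$) or, if $n\ge3$, the hypersurface $F_1=0$ (so $\nu=d_1$). We rename the equations that cut out $C$ in $V$ as $G_0,\dots,G_s$, of degrees
$$a=a_0\le a_1\le\dots\le a_s,$$
and put $\delta=a_1\cdots a_s$. Then $\dim V=s+2$ and $D=\nu a\delta$. The conormal bundle of $C$ in $V$ is $N^\vee=\bigoplus_j\OO_C(-a_j)$. Hence
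\begin{equation}\label{eq:sym}
\Sym^wN^\vee\text{ is a direct sum of line bundles }\OO_C(-t)\text{ with }t\ge wa.
\end{equation}

The variety $V$ is smooth along $C$, and every subvariety of $V$ of codimension $1$ meets $C$. So $V$ is normal. We write $V^\circ$ for its smooth locus. If $Z$ is a Weil divisor on $V$, then
\begin{equation}\label{eq:deg}
\deg\OO_{V^\circ}(Z)|_C=a\delta\deg Z,
\end{equation}
as one sees by deforming $C$ inside $V^\circ$ to a general complete intersection of the same type. We denote by $v$ the valuation of $k(V)$ given by the order of vanishing in the regular local ring $\OO_{V,C}$.

Let $\A=\bigoplus_{j=1}^sH^0(\PP^n,\OO(a_j-a))$, viewed as an affine space. For a geometric point $g=(g_j)$ of $\A$, put
$$S_g=V\cap\{G_j=g_jG_0\text{ for }1\le j\le s\}.$$
The intersection of $S_g$ with $G_0=0$ is the scheme $C$. Therefore $S_g$ is a complete intersection surface which is smooth along the ample divisor $C$. In particular it is normal and irreducible. On $S_g$ we have $C\sim aH$ and $C^2=aD$, where $H$ is the hyperplane class.

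Let $U=V\setminus\{G_0=0\}$ and $\cS=\{(y,g)\in U\times\A:y\in S_g\}$. The map $\cS\to U$ is a bundle of affine spaces, and its fibre over $y$ is a translate of
$$\A_y=\{g\in\A:g_j(y)=0\text{ for all }j\}.$$
Counting dimensions gives the following.

\begin{lemma}\label{lem:gen}
If $B\subset V$ is closed of codimension at least $2$, then $(B\cap S_g)\setminus C$ is finite for general $g$.
\end{lemma}

We write $\Phi_q$ for the absolute Frobenius morphism of exponent $q$, so that $\Phi_1$ is the identity.

\begin{proposition}[Bogomolov \cite{Bog} for $p=0$; Shepherd-Barron {\cite[Theorem 1]{SB}} for $p>0$]\label{prop:bog}
Let $\cE$ be a vector bundle of rank $2$ on a smooth projective surface over an algebraically closed field, with $c_1(\cE)^2>4c_2(\cE)$. Then for some $q$ there is an exact sequence
$$0\to L_1\to\Phi_q^*\cE\to\cI_Y\otimes L_2\to0,$$
where $Y$ is finite and $L_1,L_2$ are line bundles such that $L_1\otimes L_2^{-1}$ has positive self-intersection and positive degree on every ample divisor.
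\end{proposition}

\section{Extending functions of low degree}\label{sec:ext}

Let $f\in k(C)$ be non-constant of degree $d<aD/4$. Write $f=t_0/t_1$, where $t_0,t_1$ are sections without common zeros of a line bundle $A$ of degree $d$. Fix a lift $\tilde f\in\OO_{V,C}$ of $f$. The aim of this section is the following result.

\begin{proposition}\label{prop:ext}
Suppose that $\nu\le3$. If $\nu=3$, suppose also that $a\ge4$, $d<D$ and $\gon C>D/3$. Then there is an $x\in\frac1\nu\Z$ with
\begin{equation}\label{eq:x}
\frac dD\le x<\frac a2\qquad\text{and}\qquad x(a-x)\le\frac{ad}D.
\end{equation}
If moreover $xD-d<\gon C$, then $f$ is the restriction of a function on $V$ whose polar divisor has degree $\nu x$ and does not contain $C$.
\end{proposition}

\subsection{Extension to a surface}

\begin{lemma}\label{lem:surf}
Let $g$ be a geometric point of $\A$ and $S=S_g$. There exist $q$, a rational number $x$ satisfying \eqref{eq:x}, and a rational function $\varphi$ on $S$ with polar divisor $P$, such that
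$$\ord_C(\varphi-\tilde f^q)\ge q\qquad\text{and}\qquad P\cdot C=qxD.$$
For a given $q$ there is at most one such $\varphi$.
\end{lemma}

\begin{proof}
Let $S'\to S$ be a resolution which is an isomorphism over the smooth locus. Let $\cE$ be the kernel of the map $\OO_{S'}^2\to A$ given by $(u_0,u_1)\mapsto u_0t_1-u_1t_0$. It is a vector bundle with $c_1=-C$ and $c_2=d$, and $C^2=aD>4d$. Proposition \ref{prop:bog} gives an exact sequence
\begin{equation}\label{eq:destab}
0\to\OO(-M)\to\Phi_q^*\cE\to\cI_Y(M-qC)\to0.
\end{equation}
As $C$ is nef and $C^2>0$, the Hodge index theorem gives $2M\cdot C<qC^2$.

The cokernel of $\Phi_q^*\cE\subset\OO_{S'}^2$ is $\Phi_q^*A$. This is a line bundle on the scheme $qC$, and its restriction to $C$ is $A^q$. At the generic point of $C$, the sheaf $\Phi_q^*\cE$ consists of the pairs with $\ord_C(u_0-\tilde f^qu_1)\ge q$.

The inclusion $\OO(-M)\subset\OO_{S'}^2$ is given by two sections of $\OO(M)$. Since $\OO(-M)$ is saturated in $\Phi_q^*\cE$, their greatest common divisor is $jC$ for some $j\ge0$. Dividing by it gives sections $\tau_0,\tau_1$ of $\OO(M')$, where $M'=M-jC$. As $M'\cdot C\ge0$, we have $j<q/2$. Put
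$$w=\ord_C(\tau_0-\tilde f^q\tau_1).$$
Then $w\ge q-j>0$. So $\tau_1$ does not vanish identically on $C$, and $\varphi=\tau_0/\tau_1$ restricts to $f^q$. In particular $qd\le M'\cdot C$.

Suppose that $w<q$. Then the image of $(\tau_0,\tau_1)$ in $\Phi_q^*A\otimes\OO(M')$ gives a non-zero section of $A^q\otimes\OO_C(M'-wC)$. Hence
$$0\le qd+M'\cdot C-wC^2\le2M\cdot C-(2j+w)C^2\le2M\cdot C-qC^2<0,$$
which is absurd. So $w\ge q$. This means that $\OO(-M')$ maps into $\Phi_q^*\cE$, and saturation gives $j=0$.

It follows that $P\cdot C=M\cdot C$. Define $x$ by $M\cdot C=qxD$. We have shown that $d/D\le x<a/2$. Computing $c_2$ from \eqref{eq:destab} and using the Hodge index theorem, we get
$$q^2d\ge qM\cdot C-M^2\ge qM\cdot C-\frac{(M\cdot C)^2}{C^2}=\frac{q^2D}{a}\,x(a-x).$$
This proves \eqref{eq:x}.

Finally, let $\varphi'\ne\varphi$ be a second such function for the same $q$, with polar divisor $P'$. Then $\operatorname{div}(\varphi-\varphi')+P+P'-qC$ is effective. But its intersection with the ample divisor $C$ is negative, a contradiction.
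\end{proof}

\subsection{Gluing}

\begin{definition}
Let $\varphi\in k(V)$ have polar divisor $Z$, and let $\mu$ be the multiplicity of $Z$ along $C$. We call $\varphi$ a \emph{$q$-extension of $f$ of slope $x$} if
$$v(\varphi-\tilde f^q)\ge q\qquad\text{and}\qquad\deg Z=\nu(qx+\mu a).$$
\end{definition}

Given such a $\varphi$, we put $M=\OO_{V^\circ}(Z)$ and write $\varphi=\sigma_0/\sigma_1$, where $\sigma_0,\sigma_1\in H^0(V^\circ,M)$ have no common divisorial zero. Then $v(\sigma_0)=v(\sigma_1)=\mu$. By \eqref{eq:deg},
\begin{equation}\label{eq:M}
\deg M|_C=(qx+\mu a)D,\qquad\text{and}\qquad\nu qx\in\Z.
\end{equation}

\begin{lemma}\label{lem:glue}
For some $q$, the function $f$ has a $q$-extension whose slope satisfies \eqref{eq:x}.
\end{lemma}

\begin{proof}
Let $K=k(\A)$, and apply Lemma \ref{lem:surf} to the generic point of $\A$ over $\overline K$. By uniqueness, $\varphi$ is fixed by $\Aut(\overline K/K)$, so it is defined over a purely inseparable extension of $K$. Replacing $(\varphi,q)$ by $(\varphi^p,pq)$ preserves the conclusion of that lemma, with the same $x$. We may therefore assume that $\varphi$ is defined over $K$, that is, $\varphi\in k(\cS)$. We claim that $\varphi\in k(V)$.

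Let $\ell$ be a linear form and let $h=(h_j)$ with $h_j\in H^0(\PP^n,\OO(a_j-a-1))$. Take the triple $(g,\ell,h)$ to be generic over $k$, and put $g'=g+\ell h$. Then both $(g,\ell)$ and $(g',\ell)$ are generic. The surfaces $S_g$ and $S_{g'}$ have the same section $\Gamma$ by the hyperplane $\ell=0$. It is a smooth irreducible curve that meets $C$ in $D$ distinct points.

The restrictions of $\varphi(\cdot,g)$ and $\varphi(\cdot,g')$ to $\Gamma$ both have degree at most $P\cdot H=qxD/a<qD/2$. At each $Q\in\Gamma\cap C$ they both agree to order at least $q$ with $\tilde f^q$, and hence with the constant $f(Q)^q$. Their difference thus has fewer than $qD$ poles and at least $qD$ zeros, so it vanishes. We obtain the identity
\begin{equation}\label{eq:inv}
\varphi(y,g)=\varphi(y,g+\ell h)
\end{equation}
of rational functions on the irreducible variety $\{(y,g,\ell,h):(y,g)\in\cS,\ \ell(y)=0\}$.

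Now let $y$ be a geometric generic point of $U$. The translations that fix $\varphi(y,\cdot)$ form a closed subgroup of $\A_y$. By \eqref{eq:inv}, this subgroup contains all $\ell h$ with $\ell(y)=0$, and these elements generate $\A_y$. So $\varphi(y,\cdot)$ is constant, which proves the claim.

On the generic surface $S_g$ we have $G_j=g_jG_0$. After dehomogenising, the restrictions of the $g_j$ to $C$ are algebraically independent over $k(C)$. Hence the valuation $\ord_C$ of $S_g$ restricts to $v$ on $k(V)$, and $v(\varphi-\tilde f^q)\ge q$.

Apply Lemma \ref{lem:gen} to the union of the singular locus of $V$ and the indeterminacy locus of $\varphi$. It shows that $P$ is the divisor of $\sigma_1|_{S_g}$ minus $\mu C$. By \eqref{eq:deg},
$$qxD=P\cdot C=\frac D\nu\deg Z-\mu aD,$$
so $\varphi$ has slope $x$.
\end{proof}

\subsection{Removing the Frobenius power}

\begin{lemma}\label{lem:cot}
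Let $L$ be a line bundle on $C$ with a non-zero map $L\to\Omega_V|_C$.
\begin{enumerate}
\item If $\nu\le2$, then $\deg L\le0$.
\item If $\nu=3$, then $\deg L\le D-\gon C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Euler sequence gives $\Omega_{\PP^n}\subset\OO(-1)\otimes k^{n+1}$, which settles the case $\nu=1$. If $\nu\ge2$, put $F=F_1$. Since $V$ is smooth along $C$, the rule $\omega\mapsto\omega\wedge dF$ defines an injection
$$\Omega_V|_C\longrightarrow\OO_C(\nu-2)\otimes{\textstyle\bigwedge^2}k^{n+1}.$$
This settles the case $\nu=2$.

Let $\nu=3$ and suppose that $\deg L>D-\gon C$. Then $h^0(L^{-1}(1))\le1$. So the image of $L$ lies in $\OO_C(1)\otimes c$ for a constant non-zero $c\in\bigwedge^2k^{n+1}$, and $c\wedge dF=0$ on $C$. The coefficients of $c\wedge dF$ are quadratic forms, and $C$ lies on no quadric. Hence $c\wedge dF=0$ identically.

The vectors $u$ with $c\wedge u=0$ form a space of dimension at most $2$. In suitable coordinates $X_0,\dots,X_n$ we therefore have $\partial_iF=0$ for $i\ge2$, and
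$$X_0\partial_0F+X_1\partial_1F=3F.$$
If $p\ne3$, then $V$ is singular along $\partial_0F=\partial_1F=0$. If $p=3$, then $\partial_0F=X_1\lambda$ and $\partial_1F=-X_0\lambda$ for a linear form $\lambda$, and $V$ is singular along $F=\lambda=0$. Both cases contradict the normality of $V$.
\end{proof}

\begin{lemma}\label{lem:root}
Assume the hypotheses of Proposition \ref{prop:ext}. Let $q>1$, and let $\varphi$ be a $q$-extension of $f$ whose slope $x$ satisfies \eqref{eq:x}. Then $\varphi$ is the $p$-th power of a $(q/p)$-extension of the same slope.
\end{lemma}

\begin{proof}
It suffices to prove that $d\varphi=0$. Indeed, $\varphi$ is then a $p$-th power, and taking its $p$-th root divides $Z$, $\mu$ and $v(\varphi-\tilde f^q)$ by $p$. Suppose instead that
$$\omega=\sigma_1d\sigma_0-\sigma_0d\sigma_1=\sigma_1^2\,d(\varphi-\tilde f^q)\in H^0(V^\circ,\Omega_V\otimes M^2)$$
is non-zero, and let $w$ be its order along $C$. Its leading form is a non-zero section $\bar\omega$ of $\Omega_V|_C\otimes\Sym^wN^\vee\otimes M^2$.

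A derivation of $\OO_{V,C}$ lowers $v$ by at most $1$, and one that is tangent to $C$ does not lower $v$. So $w\ge2\mu+q-1$. If equality holds, then $\bar\omega$ vanishes on vectors tangent to $C$, and hence is a section of $N^\vee\otimes\Sym^wN^\vee\otimes M^2$.

Now take a non-zero component of $\bar\omega$ and use \eqref{eq:sym}. We obtain a line bundle $L=\OO_C(t)\otimes M^{-2}$ with $t\ge(2\mu+q)a$, together with a non-zero map from $L$ to $\OO_C$ (if $w=2\mu+q-1$) or to $\Omega_V|_C$ (if $w\ge2\mu+q$). By \eqref{eq:M},
$$\deg L\ge q(a-2x)D>0.$$
This rules out a map to $\OO_C$. If $\nu\le2$, it also rules out a map to $\Omega_V|_C$, by Lemma \ref{lem:cot}.

Let $\nu=3$. If $a=4$, then $3q(a-2x)=12q-2(3qx)$ is a positive even integer. If $a\ge5$, then \eqref{eq:x} and $d<D$ give $(a-2x)^2>a^2-4a\ge5$. In both cases $\deg L\ge2D/3>D-\gon C$, which contradicts Lemma \ref{lem:cot}.
\end{proof}

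\begin{proof}[Proof of Proposition \ref{prop:ext}]
By Lemmas \ref{lem:glue} and \ref{lem:root}, $f$ has a $1$-extension $\varphi$ whose slope $x$ satisfies \eqref{eq:x}. By \eqref{eq:M}, $\nu x\in\Z$. Put $b=xD-d$ and assume that $b<\gon C$. It remains to show that $\mu=0$.

The leading forms $\bar\sigma_i\in H^0(C,\Sym^\mu N^\vee\otimes M)$ satisfy $\bar\sigma_0=f\bar\sigma_1$. As $t_0$ and $t_1$ have no common zero, $\bar\sigma_i=t_i\beta$ for a non-zero section $\beta$ of $\Sym^\mu N^\vee\otimes M\otimes A^{-1}$. The summands of this bundle are indexed by the monomials of degree $\mu$ in the $G_j$. A monomial involving only $G_j$ of degree $a$ gives the line bundle $\OO_C(-\mu a)\otimes M\otimes A^{-1}$. It has degree $b$, so its space of sections has dimension at most $1$. Every other summand has degree at most $b-D<0$. Therefore $\beta=\beta_0R$, where $\beta_0$ is a section of that line bundle and $R$ is a non-zero homogeneous polynomial of degree $\mu$, with coefficients in $k$, in the $G_j$ of degree $a$.

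Suppose that $\mu>0$. Let $W\subset V^\circ$ be the divisor $R=0$, and let $\cI$ be the ideal of $C$ in $W$. The associated graded ring of $\cI$ is $(\Sym N^\vee)/(R)$. So $\cI^w/\cI^{w+1}$ is a direct sum of line bundles $\OO_C(-t)$ with $t\ge wa$. Since $x<a$, it follows from \eqref{eq:M} that $M\otimes\cI^w/\cI^{w+1}$ has no non-zero sections for $w>\mu$.

The sections $\sigma_i|_W$ lie in $\cI^{\mu+1}M$, because their leading forms are divisible by $R$. Hence they lie in $\cI^wM$ for all $w$, and so they vanish on a neighbourhood of $C$ in $W$. This is impossible, since $\sigma_0$ and $\sigma_1$ have no common divisorial zero.
\end{proof}

\section{Functions on quadrics and cubics}\label{sec:low}

\begin{proposition}\label{prop:low}
Suppose that $\nu\in\{2,3\}$, that $a\ge4$, and that $\gon C>D/3$. Then every gonal map of $C$ is a projection.
\end{proposition}

\begin{proof}
Let $f$ be a gonal map, of degree $d<D\le aD/4$, and take $x$ as in Proposition \ref{prop:ext}. By \eqref{eq:x} we have $d>xD/2$, so $xD-d<d=\gon C$. Hence $f$ is the restriction of a function $\varphi=\sigma_0/\sigma_1$ on $V$ whose polar divisor $Z$ has degree $e=\nu x$ and does not contain $C$. If $x\ge2$, then $x(a-x)\ge2(a-2)\ge a$, contrary to \eqref{eq:x}. So $e\le2\nu-1$.

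It is enough to find a non-zero linear form $\lambda$ whose divisor on $V$ is at least $Z$. Then $\lambda\varphi$ is a section of $\OO_V(1)$, hence a linear form, and $f$ is a projection.

\smallskip
\emph{Cones over plane cubics.} Suppose first that $V$ is a cone over a plane cubic $E$. As $V$ is normal, $E$ is smooth. A function of degree $2$ on $E$ gives $d\le2D/3$. Thus $x(a-x)\le2a/3<a-1$, so $x<1$ and $e\le2$. The components of $Z$ are then rational varieties and cannot dominate $E$. So $Z$ is the cone over an effective divisor of degree at most $2$ on $E$, and a line through this divisor provides $\lambda$. From now on we assume that $V$ is not such a cone.

\smallskip
\emph{The base scheme.} Let $B\subset V^\circ$ be the scheme $\sigma_0=\sigma_1=0$. It is empty or Cohen--Macaulay of pure codimension $2$. Let $w$ be the degree of its closure, counted with multiplicities. By Lemma \ref{lem:gen}, a general $S_g$ meets this closure in a finite set. By \eqref{eq:deg} and B\'ezout's theorem,
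\begin{equation}\label{eq:base}
ea\delta-d=\len(B\cap C)\le\len(B\cap S_g)\le w\delta.
\end{equation}
Since $d<\nu a\delta$, we get
\begin{equation}\label{eq:w}
w>a(e-\nu).
\end{equation}

\smallskip
\emph{A surface section.} Let $\Sigma$ be the section of $V$ by a general $\PP^3$. It is a normal surface, smooth at its points in $V^\circ$. It has no triple point. Indeed, the triple points of a cubic $V$ form a linear space, which has dimension at most $n-4$ by our assumption. The double points of $V$ form a set of dimension at most $n-3$. A general $\PP^3$ through a given double point is not contained in the tangent cone there, so a dimension count shows that none of them becomes triple on $\Sigma$.

Hence $\Sigma$ is rational: it is a quadric, a smooth cubic, or a cubic with a double point from which we can project. Its minimal resolution $\Sigma'$ thus satisfies $\chi(\OO_{\Sigma'})=1=\chi(\OO_\Sigma)$. So the singularities of $\Sigma$ are rational double points, and $K_{\Sigma'}=-(4-\nu)H$.

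Let $P$ be the polar divisor of $\varphi$ on $\Sigma'$. Then $P\cdot H=e$. The zero divisor and the polar divisor of $\varphi$ have no common component, and both contain the scheme $B\cap\Sigma$ of length $w$. Together with the Hodge index theorem and the adjunction formula, this gives
$$w\le P^2\le e^2/\nu,\qquad P^2\equiv\nu e\pmod2.$$
For $(\nu,e)=(2,3)$, $(3,4)$ and $(3,5)$ we get $w\le4$, $w\le4$ and $w\le7$ respectively. Each of these contradicts \eqref{eq:w}, so $e\le\nu$. If $e=\nu$, then $w>0$, and either $P^2=\nu$, or $\nu=3$ and $P^2=w=1$.

We rule out the last possibility. If $w=1$, then $B$ is Cohen--Macaulay and generically reduced, hence reduced. So $B=\Pi\cap V^\circ$ for a linear space $\Pi$ of codimension $3$ in $\PP^n$. By \eqref{eq:base}, $\len(\Pi\cap C)=D-d$. The hyperplanes through $\Pi$ then give a linear series of degree $d$ and dimension $2$ on $C$. Subtracting a point gives $\gon C\le d-1$, a contradiction.

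In the remaining cases, namely $e<\nu$, or $e=P^2=\nu$, the Riemann--Roch theorem gives
$$\chi(\OO_{\Sigma'}(H-P))=1+\tfrac12\bigl(6-(6-\nu)e+P^2\bigr)\ge1.$$
Moreover $H^2(\OO_{\Sigma'}(H-P))=0$, since $(K_{\Sigma'}-H+P)\cdot H=e-6<0$. So $H-P$ is linearly equivalent to an effective divisor, and the divisor cut out by $Z$ on $\Sigma$ is contained in a plane section.

\smallskip
\emph{Lifting the plane.} View $Z$ as a subscheme of $\PP^n$ without embedded points. Let $Z_i\subset\PP^{i+2}$ be its successive general linear sections, for $1\le i\le n-2$. They have no embedded points either \cite[\S3.4]{FOV}. We have just seen that $Z_1$ is a plane curve, so $H^1(\cI_{Z_1}(t))=0$ for all $t$. For $i\ge2$ we have exact sequences
$$0\to\cI_{Z_i}(t-1)\to\cI_{Z_i}(t)\to\cI_{Z_{i-1}}(t)\to0,$$
and $H^1(\cI_{Z_i}(t))=0$ for $t\ll0$. Induction on $i$ and $t$ shows that $H^1(\cI_{Z_i}(t))=0$ for all $i$ and $t$. So the linear form vanishing on $Z_1$ lifts to a linear form $\lambda$ vanishing on $Z$.
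\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $V=\PP^n$, so that $a=d_1$. Suppose that $C$ has a non-constant function of degree $d<(a-1)D/a$. Since $(a-2)^2\ge0$, we have $d<aD/4$. Proposition \ref{prop:ext} gives an integer $x$ with $1\le x<a/2$ and $x(a-x)<a-1$. No such integer exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We begin with (2), again with $V=\PP^n$ and $a=d_1\ge4$. Let $f$ be non-constant of degree $d<2(a-2)D/a$. Since $(a-4)^2\ge0$, we have $d<aD/4$. The integer $x$ of Proposition \ref{prop:ext} satisfies $1\le x<a/2$ and $x(a-x)<2(a-2)$, so $x=1$. By Theorem \ref{t1},
$$xD-d\le D/a<\gon C.$$
Hence $f$ is the restriction of a function on $\PP^n$ whose polar divisor is a hyperplane. This proves (2).

If $d_1\ge4$, then (1) follows from (2), because $\gon C<D\le2(d_1-2)D/d_1$. If $d_1\in\{2,3\}$, take $V$ to be the hypersurface $F_1=0$, so that $a=d_2\ge4$. Theorem \ref{t1} gives $\gon C\ge D/2$, and Proposition \ref{prop:low} applies.
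\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $V=\PP^n$, and let $\Lambda$ be a linear space of codimension $2$. By Lemma \ref{lem:gen}, for general $g$ the scheme $S_g\cap\Lambda$ is a finite complete intersection of length $D/d_1$. It contains $C\cap\Lambda$.

Suppose that a non-zero form of degree $d_1$ vanishes on $C$ and $\Lambda$. We may take it to be $F_1$. Then $C\cap\Lambda=S_g\cap\Lambda$, and the projection from $\Lambda$ attains the bound of Theorem \ref{t1}.

Conversely, suppose that this bound is attained. By Theorem \ref{t2} there is a $\Lambda$ with $C\cap\Lambda=S_g\cap\Lambda$. Then $F_1|_\Lambda$ is a linear combination of the restrictions to $\Lambda$ of those equations of $S_g$ that have degree $d_1$. Subtracting the same combination from $F_1$ gives a non-zero form of degree $d_1$ vanishing on $C$ and $\Lambda$.
\end{proof}

\section{Gonal maps that are not projections}\label{sec:ex}

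The examples come from the fact that $2+2+2=3+3$, while $2\cdot2\cdot2<3\cdot3$. Call a complete intersection $X\subset\PP^n$ of dimension at least $2$ \emph{good} if $\dim(X\cap\Lambda)=\dim X-2$ for every linear space $\Lambda$ of codimension $2$.

\begin{lemma}\label{lem:T}
Let $Z\subset\PP^4$ be a smooth complete intersection of three quadrics. Two general cubics containing $Z$ intersect in a good surface $T$ with finitely many singular points.
\end{lemma}

\begin{proof}
Let $J=H^0(\cI_Z(3))$. It is spanned by the products of the three quadrics with linear forms. So it embeds $\PP^4\setminus Z$, and it generates the conormal bundle of $Z$ twisted by $\OO(3)$. Hence $T$ is smooth away from $Z$, by Bertini's theorem, and is smooth at a general point of $Z$.

If $T$ is not good, then either it contains a line or a smooth conic, or the two cubics become linearly dependent on some plane. We exclude these possibilities by counting dimensions in $J\times J$.

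Let $Y$ be a line or a smooth conic, let $i=\len(Y\cap Z)$, and let $\rho$ be the rank of $J\to H^0(\OO_Y(3))$. The pairs of cubics containing $Y$ have codimension $2\rho$. On $Y\cong\PP^1$ the three quadrics cut out the fixed divisor $Y\cap Z$ and a base-point-free system of degree $2\deg Y-i$. Multiplying by linear forms and using the base-point-free pencil trick gives the following values of $\rho$.
\begin{center}
\begin{tabular}{l|ccc|ccccc}
&\multicolumn{3}{c|}{lines}&\multicolumn{5}{c}{conics}\\
$i$&0&1&2&0&1&2&3&4\\ \hline
$\rho$&4&3&2&$\ge6$&6&5&4&3\\
dimension of the family of $Y$ is at most&6&4&2&11&9&7&5&5
\end{tabular}
\end{center}
The last row is obtained by first choosing a subscheme of $Z$ of length $\min(i,3)$ and then a curve $Y$ through it. In every column, $2\rho$ exceeds the dimension of the family.

Now let $\Pi$ be a plane, and let $\rho$ be the rank of $J\to H^0(\OO_\Pi(3))$. The pairs that become dependent on $\Pi$ have codimension $\rho-1$. Since $\Pi\cap Z$ is finite, two general quadrics through $Z$ restrict to coprime forms $Q_1,Q_2$ on $\Pi$, so $\rho\ge6$. If $\len(\Pi\cap Z)=1$, then the third quadric does not lie in the saturated ideal $(Q_1,Q_2)$, so $\rho\ge7$. If $\Pi\cap Z$ is empty, then the three quadrics form a regular sequence on $\Pi$, so $\rho=9$. The planes meeting $Z$ in length $\ge2$, $1$ and $0$ form families of dimension at most $4$, $5$ and $6$ respectively. In each case this is less than $\rho-1$.
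\end{proof}

\begin{lemma}\label{lem:cut}
Let $X\subset\PP^n$ be good of dimension $u+2\ge3$. If $\binom{u+t}t>2(n-1)$, then the intersection of $X$ with a general hypersurface of degree $t$ is good.
\end{lemma}

\begin{proof}
Each component of each $X\cap\Lambda$ has dimension $u$. Projecting it onto $\PP^u$ shows that it imposes at least $\binom{u+t}t$ conditions on forms of degree $t$. The spaces $\Lambda$ form a family of dimension $2(n-1)$, so a general form vanishes on none of these components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $Z\subset T\subset\PP^4$ as in Lemma \ref{lem:T}. For $n=4$, put $S=T$ and let $m\ge10$.

For $n=10$, let $X\subset\PP^{10}$ be the cone over $T$. Given $\Lambda$ of codimension $2$, a general $\PP^4$ meets $\Lambda$ in a plane and meets $X$ in a surface projectively equivalent to $T$. So $X$ is good. Cut $X$ by one or two general quadrics, and then by general forms of degree $18$, until a surface $S$ is left. Since $\binom82$, $\binom72$ and $19$ all exceed $18$, Lemma \ref{lem:cut} shows that $S$ is good. By Bertini's theorem it has finitely many singular points. Put $m=18$.

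In both cases let $C$ be the intersection of $S$ with a general hypersurface of degree $m$. This is a smooth complete intersection curve, of type $(3,3,m)$, $(2,3,3,18,\dots,18)$ or $(2,2,3,3,18,\dots,18)$. As $S$ is good, every $\Lambda$ satisfies $\len(C\cap\Lambda)\le\len(S\cap\Lambda)=D/m$. So every projection has degree at least
$$D-D/m>8D/9.$$

Let $\Gamma$ be the finite scheme obtained from the equations of $C$ by replacing the two cubics with the three quadrics that define $Z$. It is an effective divisor of degree $8D/9$ on $C$. It is also a complete intersection of $n$ forms whose degrees add up to $\sum d_i$. By the Cayley--Bacharach theorem \cite{EGH}, or directly from the Koszul complex, $\Gamma$ fails to impose independent conditions on forms of degree $\sum d_i-n-1$. These forms cut out the complete canonical series of $C$. The Riemann--Roch theorem now gives $h^0(\OO_C(\Gamma))\ge2$. Hence $\gon C\le8D/9$, and no gonal map is a projection.
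\end{proof}

\begin{thebibliography}{99}

\bibitem{Bas} B.~Basili, \emph{Indice de Clifford des intersections compl\`etes de l'espace}, Bull. Soc. Math. France 124 (1996), 61--95.

\bibitem{Bog} F.~A. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. 13 (1979), 499--555.

\bibitem{EGH} D.~Eisenbud, M.~Green and J.~Harris, \emph{Cayley--Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. 33 (1996), 295--324.

\bibitem{EF} Ph.~Ellia and D.~Franco, \emph{Some remarks on the gonality of space curves}, Rend. Sem. Mat. Univ. Politec. Torino 59 (2001).

\bibitem{FOV} H.~Flenner, L.~O'Carroll and W.~Vogel, \emph{Joins and Intersections}, Springer, 1999.

\bibitem{Har} R.~Hartshorne, \emph{Generalized divisors on Gorenstein curves and a theorem of Noether}, J. Math. Kyoto Univ. 26 (1986), 375--386.

\bibitem{HS} R.~Hartshorne and E.~Schlesinger, \emph{Gonality of a general ACM curve in $\PP^3$}, Pacific J. Math. 251 (2011), 269--313.

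\bibitem{HLU} J.~Hotchkiss, C.~C. Lau and B.~Ullery, \emph{The gonality of complete intersection curves}, J. Algebra 560 (2020), 579--608.

\bibitem{Laz} R.~Lazarsfeld, \emph{Lectures on linear series}, in Complex Algebraic Geometry (Park City, 1993), IAS/Park City Math. Ser. 3, Amer. Math. Soc., 1997, 161--219.

\bibitem{MR} V.~B. Mehta and A.~Ramanathan, \emph{Semistable sheaves on projective varieties and their restriction to curves}, Math. Ann. 258 (1982), 213--224.

\bibitem{Pao} R.~Paoletti, \emph{Free pencils on divisors}, Math. Ann. 303 (1995), 109--123.

\bibitem{Rei} I.~Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988), 309--316.

\bibitem{Ser} F.~Serrano, \emph{Extension of morphisms defined on a divisor}, Math. Ann. 277 (1987), 395--413.

\bibitem{SB} N.~I. Shepherd-Barron, \emph{Unstable vector bundles and linear systems on surfaces in characteristic $p$}, Invent. Math. 106 (1991), 243--262.

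\end{thebibliography}

\end{document}
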